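\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Sharp recovery guarantees for block sampling\\ in compressed sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a fixed $s$-sparse vector of $\C^n$ by $\ell_1$-minimization from $m$ independent isotropic blocks of measurements. Bigot, Boyer and Weiss proved that $m\gtrsim\gamma(S)\log(n)\log(1/\eps)$ blocks give recovery with probability $1-\eps$, where $\gamma(S)$ is a coherence attached to the support. Later theorems for arbitrary signs use another coherence $\Gamma(S)$ and also contain a product of logarithms. We prove that $48\min\{\gamma(S),\Gamma(S)\}\log(8n/\eps)$ blocks are enough. This follows from a finer theorem, in which the intra-support coherence is multiplied only by a term of order $\log(s/\eps)$, and almost sure bounds are replaced by moment bounds that can be polynomially smaller. Matching lower bounds show that the order $\log(n/\eps)$ is optimal, and so is the asymptotic constant $2$ in front of the inter-support variance. The proof builds a dual certificate one block at a time from a saturated residual.
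\end{abstract}

\section{Introduction}

Compressed sensing seeks to reconstruct a vector from fewer linear measurements than it has entries. The guarantees considered here involve three objects.
\begin{itemize}
\item \textbf{A signal:} a fixed $x\in\C^n$ that vanishes outside a set $S$ of cardinality $s$. Its signs are arbitrary.
\item \textbf{A decoder:} given $y=Ax$, one solves
\begin{equation}\label{BP}
\min_{z\in\C^n}\|z\|_1\quad\text{subject to}\quad Az=y .
\end{equation}
\item \textbf{A sampling model:} the matrix $A$ is random, and a coherence parameter of its law determines how many measurements are needed.
\end{itemize}
In the classical theory \cite{CRT,CP,FR}, the rows of $A$ are drawn one by one. Devices such as MRI scanners acquire whole groups of rows, for instance lines in the Fourier plane. Bigot, Boyer and Weiss \cite{BBW16} modelled this by stacking $m$ independent blocks. Their main theorem gives exact recovery with probability $1-\eps$ when
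\begin{equation}\label{old}
m\ge 1602\,\gamma(S)\log(4n)\log(12/\eps).
\end{equation}
Their examples show that this is sharp up to logarithmic factors.

\paragraph{Contributions}
We close the logarithmic gap. Theorem~\ref{main} implies that
\[
m\ge 48\min\{\gamma(S),\Gamma(S)\}\log(8n/\eps)
\]
is sufficient, where $\Gamma(S)$ is the coherence used in the later works \cite{BBW19,CA}. The theorem goes further in three ways. It separates the intra-support coherence from the ambient dimension. It only needs moment bounds, which cover Gaussian blocks and can be smaller than both $\gamma(S)$ and $\Gamma(S)$ by a factor of order $\sqrt s$. Its leading constant is also the best possible, so that it locates an exact phase transition in an example. We give a noisy version as well, and show that the same rate cannot hold simultaneously for all vectors supported on $S$.

\paragraph{Related work}
The closest results are due to Boyer, Bigot and Weiss \cite{BBW19}, to Chun and Adcock \cite{CA} and, for random signs, to Adcock, Boyer and Brugiapaglia \cite{ABB}. Section~\ref{sec:previous} compares them with ours and gives the origin of the ideas in the proof.

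\paragraph{Outline of the paper}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} states the recovery guarantees, and Section~\ref{sec:sharp} tests them against examples and lower bounds. The proofs are in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $S\subset\{1,\dots,n\}$ has cardinality $1\le s<n$. We write $v_S$ for the restriction of a vector to $S$, and $M_S$ for the columns of a matrix indexed by $S$. The canonical basis is $(e_i)$, $\langle u,v\rangle=u^*v$, and logarithms are natural. Signs are defined by $\mathrm{sign}(z)=z/|z|$ and $\mathrm{sign}(0)=0$.

For a partition $\Pc$ of $S$, a cell $I\in\Pc$ and $u\in\C^S$, put
\[
|u|_I=\frac{\|u_I\|_2}{\sqrt{|I|}},\qquad K_\Pc=\{u\in\C^S:\ |u|_I\le1\text{ for all }I\in\Pc\}.
\]
The set $K_\Pc$ contains the unit ball of $\ell_\infty$ and lies in the Euclidean ball of radius $\sqrt s$. These two extremes correspond to the partition into singletons and to $\Pc=\{S\}$.

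\subsection{Main assumptions}
We use the model of \cite{BBW16}. Let $B$ be a random matrix with $n$ columns and let $B_1,\dots,B_m$ be independent copies of it. We assume that
\begin{equation}\label{model}
A=\frac1{\sqrt m}\begin{pmatrix}B_1\\ \vdots\\ B_m\end{pmatrix},\qquad \E\,B^*B=\Id .
\end{equation}
Write $G=B_S^*B_S$ and $G_k=B_{k,S}^*B_{k,S}$. For an integer $\ell\ge2$, let $c_\ell=\ell!/(2\cdot3^{\ell-2})$. Note that $c_2=1$ and $c_\ell\ge1$.

\begin{definition}\label{def}
A triple $(\nu_1,\nu_2,\nu_3)$ of positive numbers is \emph{admissible} for $S$ if there is a partition $\Pc$ of $S$ such that, for every $u\in K_\Pc$ and every integer $\ell\ge2$,
\begin{gather}
\max_{I\in\Pc}\E|Gu|_I^\ell\le c_\ell\,\nu_1^{\ell-1},\qquad
\sum_{I\in\Pc}|I|\,\E|Gu|_I^\ell\le c_\ell\,\nu_1^{\ell-1}\|u\|_2^2,\label{H1}\\
\max_{i\notin S}\E|e_i^*B^*B_Su|^\ell\le c_\ell\,\nu_3\,\nu_2^{\ell-2}.\label{H2}
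\end{gather}
\end{definition}

These are Bernstein moment conditions, imposed for one fixed $u$ at a time. The number $\nu_1$ is an intra-support coherence. The numbers $\nu_3$ and $\nu_2$ are the variance and the tail scale of the interaction between $S$ and its complement. Increasing any $\nu_i$ preserves admissibility. The partition only serves the analysis and is unknown to the decoder.

We also recall the two earlier coherences. Following \cite{BBW16}, let $\gamma(S)=\max(\mu_1,\mu_2,\mu_3)$, where the $\mu_i$ are positive numbers such that, almost surely and for all $i\notin S$,
\[
\|G\|_{2\to2}\le\mu_1,\qquad \sqrt s\,\|B_S^*Be_i\|_2\le\mu_2,\qquad
s\,\big\|\E[B_S^*Be_ie_i^*B^*B_S]\big\|_{2\to2}\le\mu_3 .
\]
Following \cite{BBW19,CA}, let $\Gamma(S)=\max(\Theta,\Upsilon)$, where
\[
\|B^*B_S\|_{\infty\to\infty}\le\Theta\ \text{ a.s.},\qquad
\max_{1\le i\le n}\ \sup_{\|u\|_\infty\le1}\E|e_i^*B^*B_Su|^2\le\Upsilon .
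\]

\subsection{Application examples}
Suppose that $D_1,\dots,D_M$ satisfy $\sum_kD_k^*D_k=\Id$. Taking $B=D_k/\sqrt{\pi_k}$ with probability $\pi_k$ gives \eqref{model}. As explained in \cite{BBW16}, this covers disjoint or suitably normalized overlapping groups of rows of a unitary matrix or a tight frame. Blocks with independent centered entries also fit, and Definition~\ref{def} does not require them to be bounded.

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
Let $x\in\C^n$ be supported on $S$, let $A$ satisfy \eqref{model}, and let $(\nu_1,\nu_2,\nu_3)$ be admissible for $S$. Let $\eps,\delta\in(0,1)$. If
\begin{equation}\label{cond}
m\ \ge\ \max\left\{\frac{2\nu_3+\frac23\nu_2}{(1-\delta)^2}\,\log\frac{8n}{\eps},\quad
\frac{18\,\nu_1}{\delta^2}\,\log\frac{22s}{\delta\eps}\right\},
\end{equation}
then, with probability at least $1-\eps$, the only solution of \eqref{BP} is $x$.
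\end{theorem}

The proof is in Appendix~\ref{pf:main}. It modifies the golfing scheme of Gross \cite{Gross}, which builds a dual certificate by correcting a residual with successive batches of measurements. The usual analysis asks each of about $\log s$ batches to contract the residual with high probability, and this produces a second logarithm. We use one block per step, and we saturate the residual before applying the block, so that the input always lies in $K_\Pc$. Off the support, the certificate is then a martingale whose increments obey \eqref{H2} whatever the residual does. On the support, a single potential function contracts in expectation. No intermediate event has to be controlled.

The next proposition connects the theorem to the earlier coherences.

\begin{prop}\label{compare}
The triples $(\mu_1,\mu_2,\mu_3)$ and $(\Gamma(S),\Theta,\Upsilon)$ are both admissible for $S$.
\end{prop}

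In particular, under the hypotheses of \cite{BBW16}, a number of blocks of order
\[
\mu_1\log(2s/\eps)+(\mu_2+\mu_3)\log(n/\eps)
\]
suffices. The following simpler form is often enough.

\begin{corollary}\label{cor}
The conclusion of Theorem~\ref{main} holds if $m\ge48\min\{\gamma(S),\Gamma(S)\}\log(8n/\eps)$.
\end{corollary}

The same certificate handles noise and approximate sparsity, with an error bound of the usual nonuniform type.

\begin{theorem}\label{noise}
Fix any $x\in\C^n$ and any $S$, and suppose that $m\ge35\min\{\gamma(S),\Gamma(S)\}\log(71n/\eps)$. With probability at least $1-\eps$ the following holds. Whenever $\|y-Ax\|_2\le\eta$, every minimizer $\hat x$ of $\|z\|_1$ subject to $\|Az-y\|_2\le\eta$ satisfies
\[
\|\hat x-x\|_2\le24\,\|x_{S^c}\|_1+75\sqrt s\,\eta .
\]
\end{theorem}

\section{Sharpness of the main result}\label{sec:sharp}

\subsection{The case of isolated measurements}
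Let $B=a^*$ be a single isotropic row with $\|a\|_\infty^2\le\mu$. One can take $\mu_1=\mu_2=\mu_3=\mu s$, so
\[
m\ge48\,\mu s\log(8n/\eps)
\]
measurements suffice. If $\log(s/\eps)=o(\log n)$, letting $\delta$ tend slowly to zero in \eqref{cond} gives $(\frac83+o(1))\mu s\log n$.

The order $s\log(n/\eps)$ is known for Fourier measurements \cite{CRT}, through a moment computation specific to that system. For general bounded systems and arbitrary signs, \cite[Theorem 1.1]{CP} and \cite[Theorem 12.20]{FR} contain the product $\log(n)\log(1/\eps)$.

\subsection{The case of Gaussian and Bernoulli blocks}
Consider $J$ channels sensed by the same random matrix.

\begin{prop}\label{gauss}
Let $B=\Id_J\otimes B_0$, where $B_0$ has $p$ rows and i.i.d.\ entries, either $\mathcal N(0,1/p)$ or uniform on $\{\pm p^{-1/2}\}$. If $S$ has at most $r$ elements in each channel, then
\[
\nu_1=162\,(1+r/p),\qquad \nu_2=729\sqrt{r/p},\qquad \nu_3=r/p
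\]
is an admissible triple.
\end{prop}

For $J=1$ and $p\le s$, the total number of rows is $mp=O(s\log(n/\eps))$. The estimate in \cite{BBW16} has an extra factor $\log s$ and relies on an extension to unbounded blocks that is not proved there. When $p=o(s)$ and $\log(s/\eps)=o(\log n)$, we get $mp=(2+o(1))s\log n$, the familiar Gaussian threshold \cite{DT}.

Moment conditions also help for bounded blocks. Take Bernoulli entries, $J=p=r$, and exactly $r$ support elements per channel, so that $s=r^2$. Then $\mu_3\ge s/p=r$. Moreover $\Theta\ge r$, because all entries of $B_0$ are equal with positive probability. Thus $\min\{\gamma(S),\Gamma(S)\}\ge\sqrt s$, while the $\nu_i$ are absolute constants. These examples can also be treated by sub-Gaussian methods. Their role here is to test the general theorem.

\subsection{The case of separable transforms}
Let $n=N^2$ and let $\Psi$ be an $N\times N$ unitary matrix with rows $\Psi_{k,:}$. Set $\mu=\sum_k\|\Psi_{k,:}\|_\infty^2$. As in \cite{BBW16}, draw the line
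\[
B=\pi_k^{-1/2}\,\Psi_{k,:}\otimes\Psi\quad\text{with probability}\quad\pi_k=\|\Psi_{k,:}\|_\infty^2/\mu .
\]
The $j$-th column of an image is its component in $\C^N\otimes e_j$. The relevance of the sparsity per column was identified in \cite{BBW19}.

\begin{prop}\label{lines}
\textup{(i)} If $x$ has at most $r$ nonzero entries per column, then $m\ge48\mu r\log(8n/\eps)$ lines recover $x$ with probability at least $1-\eps$.

\textup{(ii)} Let $\Psi$ be the Walsh--Hadamard matrix, so that $\mu=1$, and let $r\in[2,N]$ be a power of two. There is an $r$-sparse vector, for which one can take $\gamma(S)=\Gamma(S)=r$, whose recovery with probability $1-\eps\ge\frac12$ requires
\[
m\ge\max\Big\{(r-1)\log\frac r{2\eps},\ \frac r2\log\frac Nr\Big\}\ge\frac r8\log\frac n{2\eps}.
\]
\end{prop}

Corollary~\ref{cor} is therefore optimal up to an absolute constant, jointly in the coherence, the dimension and the failure probability. For $r=N$, the example has $B_S^*Be_i=0$ for all $i\notin S$. Hence a term of order $\nu_1\log(s/\eps)$ is needed even when there is no inter-support interaction.

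\subsection{The leading constant}

\begin{prop}\label{constant}
Let $s=s(n)\ge2$ with $\log s=o(\log n)$, let $S=\{1,\dots,s\}$, and let
\[
B=\big[\,\Id_s,\ \ s^{-1/2}\one\,\xi^T\,\big],\qquad \xi\text{ uniform on }\{\pm1\}^{n-s}.
\]
This block is isotropic, with $\mu_1=1$, $\mu_2=\Theta=\sqrt s$ and $\mu_3=s$. Fix $\delta\in(0,1)$. If $m\le2(1-\delta)(s-1)\log n$, then the probability that \eqref{BP} uniquely recovers $\one_S$ tends to $0$ as $n\to\infty$.
\end{prop}

If also $s\to\infty$, Theorem~\ref{main} shows that this probability tends to $1$ for $m\ge2(1+\delta)s\log n$. The phase transition is thus at $2\mu_3\log n$, and the coefficient $2$ of $\nu_3$ in \eqref{cond} cannot be lowered.

\subsection{The limits of simultaneous recovery}
The bound \eqref{cond} depends on $x$ only through $S$, but the event of success depends on the signs of $x$. This is unavoidable.

\begin{prop}\label{uniform}
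There are $c>0$ and a sequence of isotropic blocks and supports, with $n\to\infty$, with the following property. If $m\le c\,\gamma(S)\log^{3/2}n$, then with probability tending to $1$ some vector supported on $S$ is not recovered by \eqref{BP}.
\end{prop}

\subsection{Relation to previous work}\label{sec:previous}
Up to absolute constants, and for $s\ge2$, the sufficient numbers of blocks are as follows.
\begin{center}
\begin{tabular}{lll}
\hline
Reference & Signs & Number of blocks\\ \hline
\cite{BBW16} & arbitrary & $\gamma(S)\log(n)\log(12/\eps)$\\
\cite{BBW19} & arbitrary & $\Gamma(S)\log(s)\log(n/\eps)$\\
\cite{CA} & arbitrary & $\Gamma(S)\,[\log(n/\eps)+\log(s)\log(s/\eps)]$\\
\cite{ABB} & random & $\Theta\log^2(n/\eps)$\\
Corollary~\ref{cor} & arbitrary & $\min\{\gamma(S),\Gamma(S)\}\log(n/\eps)$\\
Theorem~\ref{main} & arbitrary & $\nu_1\log(s/\eps)+(\nu_2+\nu_3)\log(n/\eps)$\\ \hline
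\end{tabular}
\end{center}
A remark in \cite{BBW19} asserts that a different golfing argument would give $C\,\Gamma(S)\log(n/\eps)$. No proof is given there and we know of none elsewhere. Corollary~\ref{cor} establishes that bound. The Bernoulli example above shows that Theorem~\ref{main} can be polynomially better than it.

The results of \cite{ABB} concern a different problem and are not contained in ours. They allow non-identically distributed blocks, and they reach $\mu_1\log(n/\eps)$ under an additional hypothesis, but they need random signs. Proposition~\ref{constant} with $s=\lceil\log^3n\rceil$ shows that the bound $\Theta\log^2(n/\eps)$ is false for arbitrary signs.

Our proof borrows several ideas. Golfing and inexact duality come from \cite{Gross,CP}, and control of the residual in $\ell_\infty$ comes from \cite{AHPR,BBW19}. Using one measurement per step recalls the randomized Kaczmarz method \cite{SV}. The hyperbolic cosine of a norm is Pinelis' tool for vector martingales \cite{Pinelis}. Subgroup indicators are classical obstructions to recovery \cite{CRT,BLLMR}.

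Superfluous logarithms were recently removed in phase retrieval, using decreasing batch sizes \cite{HL}, and in matrix completion \cite{Hariri,Yan}. A clipped batch iteration appears in \cite{Chen} for random supports. There the excess over the clipping level is passed to the next batch, whereas we feed the bounded part to the next block.

\section{Outlook}
For a fixed signal, the worst-case number of blocks is now determined up to an absolute constant in terms of either $\gamma(S)$ or $\Gamma(S)$. We do not claim that \eqref{cond} is necessary for every law of $B$, nor that the coefficients of $\nu_1$ and $\nu_2$ are optimal. Two questions are left open. The first is the correct rate for recovering all vectors on a given support, which Proposition~\ref{uniform} shows to be larger. The second is the extension to blocks that are isotropic only on average, as in \cite{ABB}, since our martingale uses the isotropy of each block.

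\appendix

\section{Bernstein's inequalities}

Let $\varphi(t)=e^t-1-t$. We use repeatedly that, for $0\le\theta R<3$,
\begin{equation}\label{series}
\sum_{\ell\ge2}\frac{\theta^\ell}{\ell!}\,c_\ell\,VR^{\ell-2}=\frac{V\theta^2}{2(1-\theta R/3)}.
\end{equation}
The next two lemmas are essentially in \cite{Pinelis}. We include their short proofs.

\begin{lemma}\label{cosh}
For $y,d\in\C^q$ and $r=\|y\|_2$,
\[
\cosh\|y+d\|_2\le\cosh r+\frac{\sinh r}{r}\,\mathrm{Re}\langle y,d\rangle+\varphi(\|d\|_2)\cosh r ,
\]
where the middle term is zero if $y=0$.
\end{lemma}
\begin{proof}
The function $y\mapsto\cosh\|y\|_2$ is smooth on $\R^{2q}$, being an entire function of $\|y\|_2^2$. Its gradient is $(\sinh r/r)y$. Its Hessian has eigenvalues $\cosh r$ and $\sinh r/r\le\cosh r$. Since $\cosh\|y+td\|_2\le e^{t\|d\|_2}\cosh r$ for $t\ge0$, the Taylor remainder is at most
\[
\cosh r\int_0^1(1-t)\|d\|_2^2\,e^{t\|d\|_2}\,dt=\varphi(\|d\|_2)\cosh r .\qedhere
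\]
\end{proof}

\begin{lemma}\label{bern}
Let $Z_1,\dots,Z_m\in\C^q$ be martingale differences for a filtration $(\mathcal F_k)$. Suppose that $\E[\|Z_k\|_2^\ell\mid\mathcal F_{k-1}]\le c_\ell VR^{\ell-2}$ for all $\ell\ge2$, with $V,R>0$. Then, for $t>0$,
\[
\Pb\Big(\Big\|\frac1m\sum_{k=1}^mZ_k\Big\|_2\ge t\Big)\le2\exp\Big(-\frac{mt^2}{2V+\frac23Rt}\Big).
\]
The moment hypothesis holds if $\|Z_k\|_2\le R$ and $\E[\|Z_k\|_2^2\mid\mathcal F_{k-1}]\le V$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{cosh} with $y=\theta\sum_{j<k}Z_j$ and $d=\theta Z_k$. The linear term has conditional mean zero, so \eqref{series} and induction give
\[
\E\cosh\Big\|\theta\sum_{k=1}^mZ_k\Big\|_2\le\exp\Big(\frac{mV\theta^2}{2(1-\theta R/3)}\Big).
\]
Use Markov's inequality, $\cosh(\theta mt)\ge e^{\theta mt}/2$, and $\theta=t/(V+Rt/3)$. The last assertion follows from $c_\ell\ge1$.
\end{proof}

For Theorem~\ref{noise} only, we also need the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp}. If the $G_k$ are independent with mean $\Id_s$ and $0\preceq G_k\preceq\lambda\Id_s$, it gives
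\begin{equation}\label{chernoff}
\Pb\Big(\lambda_{\min}\Big(\frac1m\sum_{k=1}^mG_k\Big)\le\frac12\Big)\le s\,e^{-m/(8\lambda)}.
\end{equation}

\section{Estimates: auxiliary results}\label{sec:aux}

Fix an admissible triple, its partition $\Pc$, and $\alpha\in(0,1/3)$. Set
\[
\tau=\frac1{1-2\alpha},\qquad\theta=\frac\alpha{\nu_1},\qquad\kappa=\frac{\theta m}\tau .
\]
Define the saturation map $\psi:\C^S\to K_\Pc$ cell by cell:
\[
\psi(y)_I=\tanh\Big(\frac{|y|_I}2\Big)\frac{y_I}{|y|_I},\qquad\text{with }\psi(y)_I=0\text{ if }y_I=0 .
\]
Given a deterministic target $b\in K_\Pc$, start from $w_0=b$ and put, for $k=1,\dots,m$,
\begin{equation}\label{scheme}
u_k=\psi(\kappa w_{k-1}),\qquad w_k=w_{k-1}-\frac\tau m\,G_ku_k .
\end{equation}
The vector $u_k$ belongs to $K_\Pc$ and depends only on $B_1,\dots,B_{k-1}$. The certificate for $b$ is
\begin{equation}\label{cert}
v(b)=\frac\tau m\sum_{k=1}^mB_k^*B_{k,S}u_k=A^*h,\qquad h=\frac\tau{\sqrt m}\,(B_{k,S}u_k)_{1\le k\le m}.
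\end{equation}
By construction, $b-v(b)_S=w_m$.

\begin{lemma}[On the support]\label{on}
For every $b\in K_\Pc$,
\[
\E\|b-v(b)_S\|_2^2\le\|b\|_2^2\,\exp(-\alpha^2m/\nu_1).
\]
\end{lemma}
\begin{proof}
Consider the potential
\[
\Phi(y)=\sum_{I\in\Pc}|I|\,(\cosh|y|_I-1).
\]
Fix $y\in\C^S$ and write $r_I=|y|_I$ and $u=\psi(y)$. The map $\psi$ was chosen because
\begin{equation}\label{identities}
\sinh r\,\tanh\frac r2=\cosh r-1,\qquad\tanh^2\frac r2=\frac{\cosh r-1}{\cosh r+1}\le\frac{\cosh r-1}2 .
\end{equation}
The second relation gives $\|u\|_2^2\le\Phi(y)/2$.

Apply Lemma~\ref{cosh} to the vectors $y_I/\sqrt{|I|}$ and $-\theta(Gu)_I/\sqrt{|I|}$. As $\E G=\Id_s$, the linear term has expectation
\[
-\theta\,\frac{\sinh r_I}{r_I}\cdot\frac{\langle y_I,u_I\rangle}{|I|}=-\theta\sinh r_I\tanh\frac{r_I}2=-\theta(\cosh r_I-1).
\]
Multiplying by $|I|$ and summing over the cells, we obtain
\begin{equation}\label{drift}
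\E\,\Phi(y-\theta Gu)\le(1-\theta)\Phi(y)+\sum_I|I|\cosh(r_I)\,\E\varphi(\theta|Gu|_I).
\end{equation}
Let $\rho=\nu_1\theta^2/(2(1-\alpha/3))$, so that $\rho\le\frac23\alpha\theta$. By \eqref{series}, the two conditions in \eqref{H1} give
\[
\max_I\E\varphi(\theta|Gu|_I)\le\rho,\qquad\sum_I|I|\,\E\varphi(\theta|Gu|_I)\le\rho\|u\|_2^2 .
\]
Write $\cosh r_I=(\cosh r_I-1)+1$. The last sum in \eqref{drift} is then at most
\[
\rho\,\Phi(y)+\rho\|u\|_2^2\le\tfrac32\rho\,\Phi(y)\le\alpha\theta\,\Phi(y).
\]
Hence $\E\,\Phi(y-\theta G\psi(y))\le e^{-(1-\alpha)\theta}\Phi(y)$ for every $y$.

By \eqref{scheme}, the vectors $y_k=\kappa w_k$ satisfy $y_k=y_{k-1}-\theta G_k\psi(y_{k-1})$, and $G_k$ is independent of $y_{k-1}$. Therefore
\[
\E\,\Phi(\kappa w_m)\le e^{-(1-\alpha)\theta m}\,\Phi(\kappa b).
\]
For $t\ge0$ we have $t^2/2\le\cosh t-1\le t^2e^t/2$. Since $|b|_I\le1$, this gives
\[
\Phi(\kappa w_m)\ge\frac{\kappa^2}2\|w_m\|_2^2,\qquad\Phi(\kappa b)\le\frac{\kappa^2}2e^\kappa\|b\|_2^2 .
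\]
Finally, $\kappa-(1-\alpha)\theta m=-\alpha\theta m=-\alpha^2m/\nu_1$.
\end{proof}

\begin{lemma}[Off the support]\label{off}
For every $b\in K_\Pc$, $i\notin S$ and $t>0$,
\[
\Pb\big(|v(b)_i|\ge\tau t\big)\le2\exp\Big(-\frac{mt^2}{2\nu_3+\frac23\nu_2t}\Big).
\]
\end{lemma}
\begin{proof}
We have $v(b)_i=\frac\tau m\sum_kZ_k$ with $Z_k=e_i^*B_k^*B_{k,S}u_k$. Given $B_1,\dots,B_{k-1}$, the vector $u_k$ is a fixed element of $K_\Pc$. The conditional mean of $Z_k$ is zero by isotropy, since $i\notin S$. Its conditional moments obey \eqref{H2}. Apply Lemma~\ref{bern}.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}\label{pf:main}
Take $\alpha=\delta/3$ and $\sigma=\mathrm{sign}(x_S)$. Run \eqref{scheme}, with the same blocks, for the targets $\sigma$ and $e_j$, $j\in S$. All of them lie in $K_\Pc$. We claim that, with probability at least $1-\eps$,
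\begin{align}
\|\sigma-v(\sigma)_S\|_2&\le\frac\alpha{5\sqrt s},&\sum_{j\in S}\|e_j-v(e_j)_S\|_2^2&\le\frac14,\label{ev1}\\
\|v(\sigma)_{S^c}\|_\infty&\le1-\alpha,&\max_{j\in S}\|v(e_j)_{S^c}\|_\infty&\le2 .\label{ev2}
\end{align}

Let $\beta=\exp(-\alpha^2m/\nu_1)$. By \eqref{cond}, $\beta\le(\delta\eps/(22s))^2$. Lemma~\ref{on} and Markov's inequality show that \eqref{ev1} fails with probability at most
\[
\frac{25s^2\beta}{\alpha^2}+4s\beta\le\frac{26s^2\beta}{\alpha^2}=\frac{234s^2\beta}{\delta^2}\le\frac\eps2 .
\]
Next, let $L=\log(8n/\eps)$ and note that $\tau(1-\delta)=(1-3\alpha)/(1-2\alpha)\le1-\alpha$. By \eqref{cond}, the bound in Lemma~\ref{off} is at most $2e^{-L}$ for $t=1-\delta$, and at most $2e^{-2L}$ for $t=2(1-\delta)$. So \eqref{ev2} fails with probability at most
\[
2ne^{-L}+2sne^{-2L}\le\frac\eps4+\frac\eps{32}.
\]
This proves the claim.

Assume \eqref{ev1} and \eqref{ev2}, and let $d\ne0$ satisfy $Ad=0$. By \eqref{cert}, $\langle v(b),d\rangle=0$ for each target $b$, that is,
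\begin{equation}\label{dual}
\langle b,d_S\rangle=\langle b-v(b)_S,d_S\rangle-\langle v(b)_{S^c},d_{S^c}\rangle .
\end{equation}
For $b=e_j$ this gives $|d_j|\le\|e_j-v(e_j)_S\|_2\|d_S\|_2+2\|d_{S^c}\|_1$. Taking the Euclidean norm over $j\in S$,
\[
\|d_S\|_2\le\tfrac12\|d_S\|_2+2\sqrt s\,\|d_{S^c}\|_1,\qquad\text{so}\qquad\|d_S\|_2\le4\sqrt s\,\|d_{S^c}\|_1 .
\]
In particular $d_{S^c}\ne0$. For $b=\sigma$, \eqref{dual} now gives $|\langle\sigma,d_S\rangle|\le(\frac45\alpha+1-\alpha)\|d_{S^c}\|_1$. Consequently,
\[
\|x+d\|_1\ge\|x\|_1+\mathrm{Re}\langle\sigma,d_S\rangle+\|d_{S^c}\|_1\ge\|x\|_1+\frac\alpha5\|d_{S^c}\|_1>\|x\|_1 .
\]
Thus $x$ is the only minimizer. \qed

\subsection{Proofs of Proposition~\ref{compare} and Corollary~\ref{cor}}
If $\|G\|_{2\to2}\le\lambda$ almost surely, then $G^2\preceq\lambda G$, and so
\begin{equation}\label{second}
\E\|Gu\|_2^2\le\lambda\|u\|_2^2 .
\end{equation}

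Take $\Pc=\{S\}$ and $\|u\|_2\le\sqrt s$. Then $|Gu|_S\le\mu_1$. With \eqref{second}, this gives $s\,\E|Gu|_S^\ell\le\mu_1^{\ell-1}\|u\|_2^2$, which implies both parts of \eqref{H1}. For $i\notin S$, the variable $e_i^*B^*B_Su$ has modulus at most $\mu_2$ and second moment at most $\mu_3$. This gives \eqref{H2}.

Take now the partition into singletons and $\|u\|_\infty\le1$. Every coordinate of $B^*B_Su$ has modulus at most $\Theta$ and second moment at most $\Upsilon$. This gives \eqref{H2} and the first part of \eqref{H1}. As $G$ is Hermitian, $\|G\|_{2\to2}\le\|G\|_{\infty\to\infty}\le\Theta$. By \eqref{second}, $\sum_{j\in S}\E|(Gu)_j|^\ell\le\Theta^{\ell-1}\|u\|_2^2$, which gives the second part.

For the corollary, $(\lambda,\lambda,\lambda)$ is admissible with $\lambda=\min\{\gamma(S),\Gamma(S)\}$. With $\delta=3/4$, the two terms in \eqref{cond} are at most $43\lambda\log(8n/\eps)$ and $32\lambda\log(32n/\eps)$. Since $n\ge2$, we have $32n/\eps\le(8n/\eps)^{3/2}$. Both terms are therefore at most $48\lambda\log(8n/\eps)$. \qed

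\subsection{Proof of Theorem~\ref{noise}}
Let $\lambda=\min\{\gamma(S),\Gamma(S)\}$. The triple $(\lambda,\lambda,\lambda)$ is admissible. Almost surely, $\|G\|_{2\to2}\le\lambda$ and $\|B_S^*Be_i\|_2\le\lambda$ for $i\notin S$. Take $\alpha=1/4$, so that $\tau=2$, and let $v=A^*h$ be the certificate for $\sigma=\mathrm{sign}(x_S)$. We use five events.
\begin{enumerate}
\item $\|\sigma-v_S\|_2\le1/8$. By Lemma~\ref{on}, this fails with probability at most $64se^{-m/(16\lambda)}$.
\item $\|v_{S^c}\|_\infty\le1/2$. By Lemma~\ref{off} with $t=1/4$, this fails with probability at most $2ne^{-m/(35\lambda)}$.
\item $A_S^*A_S\succeq\frac12\Id_s$. By \eqref{chernoff}, this fails with probability at most $se^{-m/(8\lambda)}$.
\item $\max_{i\notin S}\|A_S^*Ae_i\|_2\le1$. Here $\E\|B_S^*Be_i\|_2^2\le\lambda\E\|Be_i\|_2^2=\lambda$. By Lemma~\ref{bern} with $V=R=\lambda$, this fails with probability at most $2ne^{-3m/(8\lambda)}$.
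\item $\|h\|_2^2\le8s$. Indeed, $\|h\|_2^2=\frac{4s}m\sum_kX_k$, where $X_k=\|B_{k,S}u_k\|_2^2/s$ lies in $[0,\lambda]$ and has conditional mean at most $1$. Lemma~\ref{bern} applies to the conditionally centered variables with $V=R=\lambda$. The failure probability is at most $2e^{-3m/(8\lambda)}$.
\end{enumerate}
These probabilities add up to at most $71ne^{-m/(35\lambda)}\le\eps$.

Assume all five events and put $d=\hat x-x$, so that $\|Ad\|_2\le2\eta$. From $d_S=(A_S^*A_S)^{-1}A_S^*(Ad-A_{S^c}d_{S^c})$ we get
\[
\|d_S\|_2\le2\sqrt2\,\eta+2\|d_{S^c}\|_1 .
\]
The identity $\langle\sigma,d_S\rangle=\langle\sigma-v_S,d_S\rangle+\langle h,Ad\rangle-\langle v_{S^c},d_{S^c}\rangle$ then gives
\[
|\langle\sigma,d_S\rangle|\le\tfrac34\|d_{S^c}\|_1+\tfrac{17}4\sqrt{2s}\,\eta .
\]
Since $\|\hat x\|_1\le\|x\|_1$, we also have $\|d_{S^c}\|_1\le|\langle\sigma,d_S\rangle|+2\|x_{S^c}\|_1$. Hence $\|d_{S^c}\|_1\le8\|x_{S^c}\|_1+17\sqrt{2s}\,\eta$. The result follows from $\|d\|_2\le2\sqrt2\,\eta+3\|d_{S^c}\|_1$ and $53\sqrt2<75$. \qed

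\subsection{Proof of Proposition~\ref{gauss}}
Use the partition into singletons. Let $\|u\|_\infty\le1$, extended by zero outside $S$. For an index $i$, let $u^{[i]}$ be the restriction of $u$ to the channel of $i$. Then $\|u^{[i]}\|_2^2\le r$, and
\[
(B^*Bu)_i=\|Be_i\|_2^2\,u_i+Z_i,\qquad Z_i=\sum_{j\ne i}\langle Be_i,Be_j\rangle u_j,\qquad\E|Z_i|^2\le\|u^{[i]}\|_2^2/p .
\]
The variable $Z_i$ is a multilinear polynomial of degree two in independent Gaussian or Rademacher variables. Hypercontractivity \cite[Chapters 9 and 11]{OD}, applied to its real and imaginary parts, gives $\|Z_i\|_{L^\ell}\le(\ell-1)\|Z_i\|_{L^2}$. The $L^\ell$ norm of $\|Be_i\|_2^2$ is at most $((2\ell-1)!!)^{1/\ell}\le\ell$. Note also that $\ell^\ell\le e^\ell\ell!\le9^\ell c_\ell$.

For $i\notin S$ we have $u_i=0$, and the case $\ell=2$ of \eqref{H2} is immediate. For $\ell\ge3$, use $\ell\le3(\ell-2)$ to get
\[
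\E|Z_i|^\ell\le c_\ell\,9^\ell(r/p)^{\ell/2}\le c_\ell\,\frac rp\,\big(729\sqrt{r/p}\big)^{\ell-2}.
\]
For $i\in S$, put $\omega_i=|u_i|^2+\|u^{[i]}\|_2^2/p$. Then
\[
\E|(Gu)_i|^\ell\le\ell^\ell(2\omega_i)^{\ell/2}\le c_\ell(162\,\omega_i)^{\ell/2}.
\]
We have $\omega_i\le1+r/p$ and $\sum_{i\in S}\omega_i\le(1+r/p)\|u\|_2^2$. Since $\ell/2\le\ell-1$, both parts of \eqref{H1} follow. \qed

\subsection{Proof of Proposition~\ref{lines}}
(i) Put $a^*=\pi_k^{-1/2}\Psi_{k,:}$. Then $\E aa^*=\Id_N$, $\|a\|_\infty^2=\mu$ and $B^*B=aa^*\otimes\Id_N$. Each coordinate of $B^*B_Su$ has the form $a_i\langle a,u'\rangle$, where $u'$ is a column of $u$. If $\|u\|_\infty\le1$, its modulus is at most $\mu\|u'\|_1\le\mu r$, and its second moment is at most $\mu\|u'\|_2^2\le\mu r$. So one can take $\Gamma(S)=\mu r$, and Corollary~\ref{cor} applies.

(ii) Index $\Psi$ by the vector space over $\F_2$ with $N$ elements. Let $W$ be a subspace with $r$ elements, and let $x=\one_W\otimes e_1$. The entries of $B^*B$ have modulus at most $1$, so one can take $\gamma(S)=r$ by \cite[Proposition 3.3]{BBW16}, which states that $\gamma(S)\le s\sup\|B^*B\|_{1\to\infty}$. Applied to $z\otimes e_1$, the line with index $t$ reveals only $\hat z(t)=\sum_g(-1)^{t\cdot g}z_g$. The sampled indices $t_1,\dots,t_m$ are independent and uniform.

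Suppose that a coset $t_0+W^\perp$ contains no sample. The vector $z_g=(-1)^{t_0\cdot g}\one_W(g)$ has $\hat z$ supported on that coset. Both vectors $x\pm z\otimes e_1$ are then feasible and nonnegative, and their norms average to $\|x\|_1$. So unique recovery fails. Let $Z$ be the number of missed cosets, out of $r$. Since $(1-2/r)^m\le(1-1/r)^{2m}$,
\begin{equation}\label{coupon}
\E Z=r(1-1/r)^m\ge re^{-m/(r-1)},\qquad\mathrm{Var}\,Z\le\E Z .
\end{equation}
By Cauchy--Schwarz, $\eps\ge\Pb(Z>0)\ge\E Z/(1+\E Z)$. Thus $\E Z\le2\eps$, and $m\ge(r-1)\log(r/(2\eps))$.

Now let $r<N$, and let $Y$ count the samples in $W^\perp$, so that $\E Y=m/r$. If $Y<\dim W^\perp=\log_2(N/r)$, some $g\notin W$ is orthogonal to all of these samples. Then $\one_{g+W}\otimes e_1$ has the same measurements and the same norm as $x$. Markov's inequality gives
\[
\frac12\le\Pb\big(Y\ge\log_2(N/r)\big)\le\frac m{r\log_2(N/r)},
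\]
which implies the second bound. Averaging the two bounds gives $\frac r4\log\frac N{2\eps}\ge\frac r8\log\frac n{2\eps}$. \qed

\subsection{Proof of Proposition~\ref{constant}}
Isotropy follows from $\E\xi=0$ and $\E\xi\xi^T=\Id$. The coherences are read from $G=\Id_s$ and $B_S^*Be_i=\pm s^{-1/2}\one$. Removing blocks enlarges the feasible set, so we may take $m=\lfloor2(1-\delta)(s-1)\log n\rfloor$.

Let $\Xi$ be the $m\times(n-s)$ matrix whose rows are the sampled vectors $\xi^T$. Its columns are independent and uniform on $\{\pm1\}^m$. Put
\[
j=\lceil m(1+s^{-1/2})/2\rceil,\qquad a=2j/m-1\in[s^{-1/2},\,s^{-1/2}+2/m].
\]
Suppose that $\Xi h=a\one$ for a probability vector $h$. Then $(0,\sqrt s\,h/a)$ is feasible and has norm $\sqrt s/a\le s$, so unique recovery fails. It remains to show that, with probability tending to $1$, the point $a\one$ lies in the convex hull of the columns of $\Xi$.

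Let $\Sigma\subset\{\pm1\}^m$ consist of the vectors with exactly $j$ positive entries, and let $\pi$ be its uniform measure. The standard entropy bound for binomial coefficients gives $\pi\ge e^{-mH(a)}/(m+1)$, where
\[
H(a)=\frac{1+a}2\log(1+a)+\frac{1-a}2\log(1-a)=\sum_{k\ge1}\frac{a^{2k}}{2k(2k-1)}\le\frac{a^2}{2(1-a^2)}.
\]
Since $a^2=(1+O(1/\log n))/s$ and $s\ge2$, we get $mH(a)\le(1-\delta)\log n+O(1)$. As $m=n^{o(1)}$, it follows that $\pi\ge n^{\delta-1-o(1)}$.

The $m$ cyclic shifts of any element of $\Sigma$ average to $a\one$. A closed half-space containing $a\one$ must contain one of these shifts, so its measure in the cube is at least $\pi/m$. Half-spaces of $\R^m$ have VC dimension $m+1$. By Sauer's lemma they cut at most $(2^m+1)^{m+1}\le2^{(m+1)^2}$ distinct subsets of the cube. If $a\one$ is outside the convex hull, some closed half-space contains $a\one$ and no column. This has probability at most
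\[
2^{(m+1)^2}\exp\big(-(n-s)\pi/m\big)\le\exp\big(n^{o(1)}-n^{\delta-o(1)}\big),
\]
which tends to $0$. \qed

\subsection{Proof of Proposition~\ref{uniform}}
\emph{Construction.} Let $M=2^t$ with $t\to\infty$, and set $Q=2M^3$, $s=Q^2$, $n=s+M^3$ and $\beta=2/\sqrt{st}$. Let $S=\{1,\dots,s\}$. Define an isometry $F:\C^M\to\C^s$ by
\[
F_{(j_1,j_2),l}=s^{-1/2}\exp\big(2\pi\mathrm i\,(j_1l+j_2l^2)/Q\big),\qquad j_1,j_2\in\mathbb Z/Q\mathbb Z,\quad1\le l\le M .
\]
The residues of $l+l'$ and $l^2+l'^2$ modulo $Q$ determine the pair $\{l,l'\}$. Expanding the fourth power gives $\|Fz\|_4^4\le2\|z\|_2^4/s$, and H\"older's inequality then gives $\|Fz\|_1\ge\sqrt{s/2}\,\|z\|_2$.

Take $g_1,\dots,g_M\in\F_2^{3t}$, to be chosen below. Let $\Xi$ be the $M\times M^3$ matrix with entries $(-1)^{g_l\cdot\omega}$, $\omega\in\F_2^{3t}$. Put $D_l=Me_le_l^*-\Id_M$. For uniform $l$, we have $\E D_l=0$ and $\E D_l^2=(M-1)\Id_M$. Since $\beta^2M\|\Xi\|_{2\to2}^2\le\beta^2M^5\le1$, there is a matrix $R$ with $R^*R=\Id-\beta^2(M-1)\Xi^*\Xi$. With $p_0=M^{-2}$ and an independent uniform label $l$, define
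\[
B=\begin{cases}(1-p_0)^{-1/2}\,[\,\Id_s,\ \beta FD_l\Xi\,]&\text{with probability }1-p_0,\\
p_0^{-1/2}\,[\,0,\ R\,]&\text{with probability }p_0 .\end{cases}
\]
This block is isotropic. Each column $\xi$ of $\Xi$ satisfies $\|D_l\xi\|_2\le M$ and $\E[D_l\xi\xi^*D_l]=M\Id_M-\xi\xi^*$. So one can take $\mu_1=2$, $\mu_2=4M/\sqrt t$ and $\mu_3=8M/t$. Thus $\gamma(S)\le8M/\sqrt t$.

\emph{Failure of recovery.} Let $m=\lfloor\frac12(M-1)\log M\rfloor$. Since $\log n$ is of order $t$, we have $m\ge c\,\gamma(S)\log^{3/2}n$ for an absolute $c>0$, and it suffices to treat this value of $m$. With probability tending to $1$, all blocks are of the first type. By \eqref{coupon} with $r=M$ and Chebyshev's inequality, at least $t$ labels are missed with probability tending to $1$. Let $T$ consist of the $t$ smallest missed labels, and let $U$ be the span of $\{g_l:l\in T\}$.

If the $g_l$ are drawn uniformly and independently of the labels, the probability that $g_l\in U$ for some $l\notin T$ is at most $M2^t/2^{3t}=1/M$. By Fubini's theorem, we can fix the $g_l$ so that this event has probability at most $1/M$ over the labels.

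Outside these exceptional events, let $h$ be the uniform probability vector on $U^\perp$. Then $\Xi h=\one_T$, and $D_l\Xi h=-\one_T$ for every sampled label $l$. The vectors $x=(\beta F\one_T,0)$ and $(0,-h)$ therefore have the same measurements. But $\|x\|_1\ge\beta\sqrt{st/2}=\sqrt2>\|h\|_1$, so $x$ is not recovered. \qed

\end{document}
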